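# Exact collision exponent of heavy particles in three-dimensional random smooth flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy particles in an incompressible flow collide because they cluster and because they cross with finite velocity differences. Which effect prevails at small separations depends on the phase-space correlation dimension $D_2$, known so far from simulations and divergent series. For three-dimensional smooth flows that are white in time, we prove that $D_2>2$ at every Stokes number. We also obtain matching upper and lower bounds on the joint density of separation and relative velocity, uniformly in the difference of Stokes numbers. It follows that the collision kernel is the geometrical cross section times a factor that stays continuous and positive as the separation and the size difference vanish. The collision exponent is thus exactly 2.

## I. INTRODUCTION

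Cloud droplets and dust grains grow by collisions that take place far below the smallest scale of the carrier flow. The collision rate is classical for tracers [1] and for very heavy particles [2]. Between these limits, inertia concentrates particles on a fractal set. It also folds this set in phase space, creating caustics where nearby particles have very different velocities [3,4].

Bec, Celani, Cencini and Musacchio [5] combined the two effects in a phenomenological kernel. Let $\theta$ be the relative difference of the Stokes numbers of a pair. In their model, the rate of approach at distance $r$ scales as $r^{\gamma(S)}$ above a crossover length $r_\star\propto|\theta|$, and as $|\theta|^{\gamma(S)-d+1}r^{d-1}$ below it. They measured $\gamma(S)$ numerically and considered its analytical determination out of reach, even in simple random flows.

Gustavsson and Mehlig [6] later argued, by asymptotic matching, that the rate is a sum of terms $r^{D_2}$ and $r^{d-1}$. Meibohm *et al.* [7] extended this description to unequal particles, and Bhatnagar *et al.* [8] tested it in turbulence. The value of $\gamma$ then depends on whether $D_2>d-1$. This inequality is inferred from simulations [6,8]. The analytical results on $D_2$ are small-inertia expansions [9,10], and the series diverges [10]; see Ref. [11] for a review. On the rigorous side, Baxendale and Stroock [12] related pair statistics to moment Lyapunov exponents for nondegenerate stochastic flows of tracers. Gawędzki, Herzog and Wehr [13] established the ergodic properties of the linearized inertial dynamics.

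Here we determine $\gamma$ for three-dimensional incompressible flows that are white in time. The main step is a proof that $D_2>2$ at all Stokes numbers. To our knowledge, no non-perturbative derivation of this inequality was known. We then treat the full nonlinear dynamics of two unequal particles and prove that their separation and relative velocity have a density

$$\rho_\theta(R,W)\asymp(|R|+|W|+|\theta|)^{D_2-6}.$$

This form was predicted in Refs. [6,7]; what is added here is its proof, with constants uniform in $\theta$. Together, the two results give $\gamma=2$ and a single expression for the kernel on both sides of $r_\star$.

Sections II and III define the statistics and the flows. Section IV proves the bound on $D_2$, and Section V derives the joint density. Section VI gives the collision kernel, and Section VII discusses what remains open.

## II. DYNAMICS AND STATISTICS OF PARTICLE PAIRS

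Two particles move in a $2\pi$-periodic box according to

$$dX_i=V_i\,dt,\qquad \tau_i\,dV_i=-V_i\,dt+dU(X_i,t),\tag{1}$$

where $U$ is the time integral of the fluid velocity. We choose the time unit so that $\tau_1=1$ and write $\tau_2=\tau=1+\theta$. The parameter $\theta$ ranges over a fixed compact interval $\Theta\subset(-1,\infty)$ containing $0$. As in Ref. [5], collisions are counted but not performed (ghost collisions).

Set $R=X_1-X_2\in[-\pi,\pi)^3$, $W=V_1-V_2$ and $V=V_2$, and write $\xi=(R,W)$, $z=(\xi,V)$. When $\theta=0$ we remove the invariant set $\xi=0$ from the state space.

Positive constants $c,K$ may change from line to line. They depend on the flow and on $\Theta$, but not on $\theta$. The sign $\asymp$ denotes upper and lower bounds with such constants.

### Lagrangian statistics

Let $\rho_\theta(R,W)$ be the stationary density of $\xi$. The density of the distance and the rate of approach are

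$$p(r)=r^2\!\int_{\mathbb S^2}\!d\hat r\!\int\! dW\,\rho_\theta(r\hat r,W),\qquad \kappa(r)=r^2\!\int_{\mathbb S^2}\!d\hat r\!\int\! dW\,(W\cdot\hat r)_-\,\rho_\theta(r\hat r,W).\tag{2}$$

The exponents of Ref. [5] are defined by $p\sim r^\mu$ and $\kappa\sim r^\gamma$. For particles of radii $a_1,a_2$, the collision kernel is $Q=\kappa(a_1+a_2)$.

## III. MODEL FLOWS

We take $U=\sum_j\sigma_j(x)Z_j(t)$, with finitely many smooth divergence-free periodic fields $\sigma_j$ and independent Brownian motions $Z_j$. We assume that $\sum_j\sigma_j(x)\otimes\sigma_j(x')=2C(x-x')$ with $C$ even, and that:

- **(i)** $C(0)\pm C(x)$ is positive definite for $x\ne0$ on the torus;
- **(ii)** $2[C(0)-C(x)]=S\,(4|x|^2I-2x\otimes x)+O(|x|^4)$.

Condition (ii) is small-scale isotropy. It defines the Stokes number $S>0$ of the first particle; that of the second is $S(1+\theta)$. An example is $C(x)=\frac S2\sum(I-\hat k\otimes\hat k)\cos(k\cdot x)$, summed over the 18 integer vectors with $|k|^2\in\{1,2\}$.

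By homogeneity, $z$ has the law of the solution of

$$dR=W\,dt,\qquad dW=-W\,dt+dU(R)-dU(0)+\theta\,dV,\qquad \tau\,dV=-V\,dt+dU(0).\tag{3}$$

We denote its generator by $\mathcal L$. Each of $V$ and $V+W$ is an Ornstein–Uhlenbeck process.

The *linearized pair* is obtained by replacing $dU(R)-dU(0)$ with $(R\cdot\nabla)dU(0)$, for $R\in\mathbb R^3$. At $\theta=0$ it reduces to $\xi_t=J_t\xi_0$, with generator

$$\mathcal L_0=W\cdot\nabla_R-W\cdot\nabla_W+S\left[4|R|^2\Delta_W-2(R\cdot\nabla_W)^2\right].\tag{4}$$

On $\mathbb R^6\setminus\{0\}$ this process satisfies Hörmander's condition and has smooth, strictly positive transition densities [13]. The theory of moment Lyapunov exponents [12,14] therefore gives the following facts. The limit

$$\Lambda(\alpha)=\lim_{t\to\infty}t^{-1}\log\mathbb E|J_t\xi|^{-\alpha}$$

exists, is independent of $\xi\neq0$, and is convex in $\alpha$. There are smooth positive functions $e_\alpha$ and $e_\alpha^*$, homogeneous of degrees $-\alpha$ and $\alpha-6$, such that

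$$\mathcal L_0e_\alpha=\Lambda(\alpha)e_\alpha,\qquad \mathcal L_0^*e^*_\alpha=\Lambda(\alpha)e^*_\alpha.\tag{5}$$

Clearly $\Lambda(0)=0$. The average of $|J_t\xi|^{-6}$ over the unit sphere is $1/\det J_t=e^{3t}$, so $\Lambda(6)=3$.

## IV. LOCAL DYNAMICS OF EQUAL-SIZE PARTICLES

**Theorem 1.** *For every $S>0$, $\Lambda(2)<0$. Hence $\Lambda$ has a unique positive zero $D_2$, and $2<D_2<6$.*

Section V shows that this zero is the phase-space correlation dimension. To prove the theorem, we construct a positive $C^2$ function $\Phi$, homogeneous of degree $-2$, with $\mathcal L_0\Phi\le-c\Phi$. Itô's formula then gives $\mathbb E|J_t\xi|^{-2}\le Ke^{-ct}|\xi|^{-2}$.

*a. Reduction to one variable*

Define $q\in(0,1)$ by $10S=q/(1-q)^3$. Put $\beta=1/(1-q)$, $\nu=\sqrt{q/10}$, $Y=W+\beta R$ and

$$s=\frac\beta S\frac{|Y|^2}{|R|^2},\qquad y=\sqrt{\frac\beta S}\,\frac{Y\cdot R}{|R|^2},\qquad\text{so that } y^2\le s.$$

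The drift in (4) gives

$$\frac d{dt}\log|R|=\beta(\nu y-1),\qquad \dot s=2\beta\left[(1+q)s-\nu y(s+10)\right].$$

The diffusion term acts on a function $F(s)$ as $\beta[20F'+8(2s-y^2)F'']$.

We take

$$\Phi=|R|^{-2}\exp\left(-\int_0^s\frac{ds'}{w(s')}\right),$$

where the profile $w>0$ is $C^1$ and has slope 1 for large $s$. Near $R=0$, $\Phi$ is then the reciprocal of a quadratic form, so $\Phi$ is positive and $C^2$ on $\mathbb R^6\setminus\{0\}$. With

$$N=1+w',\qquad k=s-w,\qquad B=w(k+10),$$

substitution yields

$$\frac{\mathcal L_0\Phi}{\Phi}=-\frac{2\beta}{w^2}P,\qquad P=(1-\nu y)B+qsw-4N(2s-y^2).\tag{6}$$

As $s\to\infty$, $P/w^2\to q>0$ uniformly in $y$. By compactness of the unit sphere, it suffices to show that $P>0$.

Minimizing over all real $y$ gives

$$P\ge G_q:=B-8Ns+q\left(sw-\frac{B^2}{160N}\right).\tag{7}$$

The function $G_q$ is affine in $q$. Its value at $q=4N/w$ is

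$$G_*=10w-4Ns-w(k-10)^2/40.\tag{8}$$

We also have the identity

$$P=G_*+w\left(\sqrt q\,y-\frac{k+10}{2\sqrt{10}}\right)^2+(qw-4N)(s-y^2).$$

Since $y^2\le s$, it shows that

$$P\ge G_*\quad\text{whenever } qw\ge4N.\tag{9}$$

*b. Three profiles*

We use a different profile in each of three ranges of $q$. By (7), (9) and the affine dependence on $q$, it is enough to check two test functions in each range.

| Profile | Range | Test functions |
|---|---|---|
| I | $0<q\le0.11$ | $G_0$ and $G_{0.11}$ |
| II | $0.11\le q\le0.15$ | $G_{0.11}$ and $G_{0.15}$ |
| III | $0.15\le q<1$ | $G_{0.15}$ and $G_*$ |

Each profile starts at $w(0)=9.8$. Its slope interpolates linearly between the values in Table I and equals 1 after the last node. The listed values of $w$ are exact, since $w(s+4)=w(s)+2[w'(s)+w'(s+4)]$.

**Table I.** The profiles. The column $G$ is the smaller of the two test functions, rounded down.

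| $s$ | I: $w'$ | $w$ | $G$ | II: $w'$ | $w$ | $G$ | III: $w'$ | $w$ | $G$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | .11 | 9.80 | 1.9 | .17 | 9.80 | 1.9 | .18 | 9.80 | 1.9 |
| 4 | .14 | 10.30 | 1.6 | .21 | 10.56 | 1.5 | .24 | 10.64 | 1.4 |
| 8 | .18 | 10.94 | 1.7 | .25 | 11.48 | 1.8 | .28 | 11.68 | 1.9 |
| 12 | .23 | 11.76 | 2.3 | .31 | 12.60 | 1.9 | .34 | 12.92 | 2.3 |
| 16 | .30 | 12.82 | 2.5 | .38 | 13.98 | 1.9 | .42 | 14.44 | 1.4 |
| 20 | .39 | 14.20 | 1.9 | .46 | 15.66 | 1.6 | .49 | 16.26 | 2.3 |
| 24 | .49 | 15.96 | 1.8 | .54 | 17.66 | 2.3 | .57 | 18.38 | 2.6 |
| 28 | .60 | 18.14 | 1.8 | .63 | 20.00 | 1.8 | .65 | 20.82 | 2.8 |
| 32 | .69 | 20.72 | 2.1 | .71 | 22.68 | 3.0 | .73 | 23.58 | 2.4 |
| 36 | .78 | 23.66 | 1.7 | .79 | 25.68 | 2.3 | .80 | 26.64 | 2.6 |
| 40 | .86 | 26.94 | 1.9 | .85 | 28.96 | 2.9 | .86 | 29.96 | 1.9 |
| 44 | .93 | 30.52 | 2.0 | .90 | 32.46 | 3.4 | .89 | 33.46 | 1.7 |
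| 48 | .99 | 34.36 | 1.5 | .95 | 36.16 | 1.4 | .91 | 37.06 | 3.0 |
| 52 | 1 | 38.34 | 11.5 | .98 | 40.02 | 1.7 | .94 | 40.76 | 2.5 |
| 56 | | | | 1 | 43.98 | 2.2 | .97 | 44.58 | 2.2 |
| 60 | | | | | | | 1 | 48.52 | 2.5 |

Each entry is a direct evaluation of (7) and (8). For example, profile III at $s=16$ has $N=1.42$, $B=166.9264$ and $G_{0.15}=1.426\ldots$ All entries are at least $1.4$.

*c. Between the nodes*

We show that every test function satisfies $G''\le2/3$ on each cell. It then lies at most $\frac23\cdot4^2/8=\frac43$ below its chord, and so is positive.

On a cell, $N$ is affine and $w''\ge0$. The functions $w$, $N$ and $B$ are positive and nondecreasing. Comparing consecutive nodes gives $B<530N$ and $2w+6>1.15s$ throughout the tabulated range.

Let $q\le0.15$, so that $\vartheta=qB/(80N)\in[0,1]$. Since $(B^2/N)''\ge2BB''/N$,

$$G_q''\le(1-\vartheta)B''-16w''+q(2w'+sw''),$$

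where $B''=2w'(1-w')+w''(s+10-2w)$. The right side is affine in $\vartheta$. At $\vartheta=0$ it equals

$$2w'(1+q-w')+w''[(1+q)s-2w-6]\le(1+q)^2/2<2/3.$$

At $\vartheta=1$ it equals $2qw'+w''(qs-16)\le0.3$.

For $G_*$ on profile III, put $j=10-k\in[-1.48,19.8]$. Then

$$(wj^2)''\ge-4w'(1-w')j+2ww''j\ge-19.8,$$

because $w''\le0.02$ and $w<49$. Hence $G_*''\le2w''+19.8/40<2/3$.

*d. Beyond the last node*

Here $N=2$, and $k$ equals $13.66$, $12.02$ or $11.48$ for profiles I, II, III. We have

$$\frac{G_*}w=2-\frac{8k}w-\frac{(k-10)^2}{40},\qquad \frac{G_q}w=k-6-\frac{16k}w+q\left[w+k-\frac{(k+10)^2w}{320}\right].$$

Suppose first that $qw\ge8$. Then $8/w$ is at most $0.11$, $0.15$ and $8/48.52$ in the three cases. Thus $G_*/w$ exceeds $0.16$, $0.09$ and $0.05$ respectively, and (9) gives $P>0$.

In the remaining range $w<8/q$, the function $G_q/w$ is concave in $w$. It is positive at the last node by Table I. It is also positive at $w=8/q$, where it equals $G_*/w$. So (7) gives $P>0$, which proves Theorem 1. ∎

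## V. EXTENSION TO PARTICLES OF DIFFERENT SIZES

We now return to the nonlinear system (3).

**Theorem 2.** *For each $\theta\in\Theta$, the process (3) has a unique stationary law $\pi_\theta$. The density $\rho_\theta(\xi)$ is jointly continuous in $(\xi,\theta)\neq(0,0)$, and*

$$\rho_\theta(R,W)\asymp(|R|+|W|+|\theta|)^{D_2-6}\qquad\text{for }|R|,|W|\le1.\tag{10}$$

*For every $n$, $\rho_\theta\le K_n|W|^{-n}$ when $|W|\ge1$.*

*a. Smoothing at the scale of the pair*

For an initial state $z_0$, define

$$\ell=|\xi_0|+|\theta|(1+|V_0|),\qquad h=\min(\ell,1),\qquad H=\max(\ell,1).$$

Follow $R$ in $\mathbb R^3$ and set $\hat z_t=(\xi_t/h,\;V_t-e^{-t/\tau}V_0)$.

**Lemma.** *For each $n$ there are $K,m$ such that the density of $\hat z_1$ and its derivatives up to order $n$ are bounded by $KH^m(1+|\hat z|)^{-n}$. The same holds for the linearized pair, with $(h,H)$ replaced by $(\ell,1)$. For $\ell\le1$, the two densities differ by at most $K\ell^\eta(1+|\hat z|)^{-n}$, where $\eta=1/22$.*

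*Proof.* We have $|\theta|/h\le K$ and $(|\xi_0|+|\theta V_0|)/h\le H$. So the equation for $\hat z$ has data of size $H$, and coefficients whose derivatives of each positive order are uniformly bounded. All moments of $\hat z$, of its Malliavin derivatives, and of its Jacobian $\mathcal J_t$ and $\mathcal J_t^{-1}$ are therefore polynomially bounded in $H$.

The weighted derivatives of a density are polynomially controlled by such moments and by the moments of the inverse Malliavin matrix [15]. It remains to bound the latter.

Let $d_t=\min\{1,\operatorname{dist}(R_t,2\pi\mathbb Z^3)/h\}$ and $d_*=\sup_{t\le1}d_t$. By (i) and (ii), the noise covariance in the six velocity directions is at least $c\,d_t^2$. Let $M\ge1$ bound the $C^{1/3}[0,1]$ norms of $\hat z$ and $\mathcal J^{\pm1}$.

For a unit covector $v$, write $\mathcal J_t^{-T}v=(v_R,v_W,v_V)$. This vector has norm at least $1/M$, and $\dot v_W=v_W-v_R$. There is an interval of length $L=cd_*^3M^{-6}$ on which $d_t\ge d_*/2$ and the vector changes by less than one percent.

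On this interval, either $(v_W,v_V)$ carries a fixed fraction of the norm, or $v_W$ moves in a fixed direction at speed at least $c/M$. In both cases

$$\int(|v_W|^2+|v_V|^2)\,dt\ge cL^3M^{-2}.$$

The Malliavin matrix is thus bounded below by a fixed power of $cd_*/M$.

We next show that $\mathbb P(d_*\le\varepsilon)=O(H^{m_p}\varepsilon^p)$ for every $p$. On this event, $|R_t|/h\le\varepsilon$ for $t\le1$. Outside a set of the required probability, $M\le\varepsilon^{-1/8}$ and the martingale $h^{-1}\int[dU(R)-dU(0)]$ stays below $\varepsilon^{1/2}$. Hölder interpolation and (3) then give

$$|W_t|/h+|\theta|\,|V_t-V_0|/h\le K\varepsilon^{1/8}.$$

Since $\ell\ge h$, this forces $|\theta|(1+|V_0|)\ge h/2$ for small $\varepsilon$. Therefore

$$\sup_{t\le1}|V_t-V_0|\le K\varepsilon^{1/8}(1+|V_0|).$$

This event has probability $O(\varepsilon^p)$. For $|V_0|\le\varepsilon^{-1/16}$, bound the Gaussian density of $V$ at sufficiently many fixed times. For larger $V_0$, use the Gaussian tail of $V_1-e^{-1/\tau}V_0$. This proves the first assertion, and the same argument applies to the linearized pair.

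For $\ell\le1$, the coefficients of the two rescaled systems differ by $O(\ell|R/\ell|^2)$. Driving both with the same noise gives $\mathbb E|\hat z_1-\hat z_1^{\rm lin}|\le K\ell$. If the densities differ by $\Delta$ at a point, they differ by at least $\Delta/2$ on a ball of radius $c\Delta$ in $\mathbb R^9$. Testing against a 1-Lipschitz cone on this ball gives $\Delta^{11}\le K\ell$. Taking the geometric mean with the decay bound completes the proof. ∎

Folding $R$ back into the periodic box preserves these estimates.

*b. Upper bound*

Let $T$ and $T_0$ be the time-one transition operators of the full and linearized pairs. Let $\psi$ be the indicator of $\{|\xi|\le\delta\}$, and let $0<\alpha\le D_2$.

For the homogeneous linear system,

$$\sum_{j\ge0}\mathbb P(|J_j\xi|\le\delta)\le K(\delta/|\xi|)^\alpha.\tag{11}$$

For $\alpha<D_2$, this follows from (5) and $\Lambda(\alpha)<0$. For $\alpha=D_2$, $e_{D_2}(J_t\xi)$ is a positive supermartingale. The probability of ever reaching a dyadic shell of radius $\delta'$ is thus at most $K(\delta'/|\xi|)^{D_2}$. The expected number of later visits to that shell is bounded, because $\Lambda(2)<0$. Summing over shells gives (11).

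For the linearized pair with any $\theta$, write $\xi_j=J_{1,j}\xi_1+\xi_j'$. Here $J_{1,j}$ is the propagator from time 1 to time $j$, and $\xi'_j$ depends only on $V_1$ and the later noise. By the Lemma, the density of $(\xi_1,V_1)$ is at most

$$\varphi(\xi_1)=\ell^{-6}(1+|\xi_1|/\ell)^{-7}$$

times a function of $V_1$ with bounded integral.

Anderson's inequality [16] states that translating a symmetric convex set cannot increase its integral against a radially decreasing function. We may therefore drop $\xi'_j$, and (11) gives

$$\sum_{j\ge1}T_0^j\psi\le K\int\varphi(\xi)\,(\delta/|\xi|)^\alpha d\xi\le K(\delta/\ell)^\alpha.\tag{12}$$

Let $\pi$ be any stationary law of (3). Its velocities have Gaussian marginals, so all moments of $H$ are bounded. The functions $u_n=\sum_{j<n}T_0^j\psi$ are bounded, and stationarity gives

$$\pi(\psi)=\pi(T_0^n\psi)+\pi\big((T-T_0)u_n\big).$$

By (12), the first term tends to zero and $u_n\le K(\delta/|\xi|)^\alpha$. Since $\alpha<6$, the Lemma yields $|(T-T_0)u_n|\le K\delta^\alpha H^mh^{\eta-\alpha}$. Hence

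$$\pi(|\xi|\le\delta)\le K\delta^\alpha\left[1+\pi(h^{\eta-\alpha})\right].$$

The bracket is bounded for $\alpha=\eta$. Since $h\ge\min(|\xi|,1)$, each resulting estimate allows $\alpha$ to be increased by $\eta/2$. After finitely many steps,

$$\pi(|\xi|\le\delta)\le K\delta^{D_2}.\tag{13}$$

Now apply the Lemma to $\pi=\pi T$. The law $\pi$ has a smooth density $f_\theta(\xi,V)$, and

$$|\nabla_\xi^i\nabla_V^jf_\theta|\le K\,\pi\!\left(H^mh^{-6-i}(1+|\xi|/h)^{-n}\right).$$

Sum over dyadic values of $h\ge\min(|\theta|,1)$, using (13) and $D_2<6$. For bounded $\xi$ this gives

$$|\nabla_\xi^i\nabla_V^jf_\theta|\le K_{ij}(|\xi|+|\theta|)^{D_2-6-i}.\tag{14}$$

Integrating the kernel over $V$ first gives the same bounds for $\rho_\theta$, as well as its rapid decay in $W$.

*c. Existence, positivity and continuity*

For $\theta\neq0$, the velocities are tight, so time averages produce a stationary law. Any weak limit of these laws as $\theta\to0$ is stationary for $\theta=0$. By (13), it gives no mass to $\xi=0$.

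For positivity we use the strong maximum principle for degenerate diffusions [17]. It says that the zero set of a smooth nonnegative solution of $\mathcal L^*f=0$ is invariant under the noise vector fields and under the reversed drift.

From any state, these motions reach $R\neq0$. If $W\ne0$, follow the drift; if $\xi=0$ and $\theta\ne0$, first change $W$ with the noise. At $R\ne0$ the noise spans all velocity directions, and the drift then moves $R$ along arbitrary lines. So a solution that vanishes somewhere vanishes everywhere. The same argument applies to the linearized pair with $\theta\neq0$.

Every stationary density is therefore positive. Distinct ergodic laws are mutually singular, so $\pi_\theta$ is unique. Tightness, (13) and uniqueness make $\theta\mapsto\pi_\theta$ weakly continuous. The derivative bounds then show that $f_\theta$ and $\rho_\theta$ are jointly continuous for $(\xi,\theta)\ne(0,0)$.

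*d. Lower bound above the crossover*

We build a subsolution from neighbouring exponents, following the idea of Ref. [12]. Let $\mathcal L_V$ be the generator of $V$, let $\phi$ be its Gaussian stationary density, and put $\chi=|V|^2/\mathbb E|V|^2$. Then

$$\mathcal L_V^*(\chi\phi)=-(2/\tau)(\chi-1)\phi.$$

Fix $\epsilon\in(0,1)$ so small that $\Lambda_\pm=\Lambda(D_2\pm\epsilon)$ satisfy $\Lambda_-<0<\Lambda_+<2/\tau$ on $\Theta$. For $\delta>0$ and a small constant $b>0$, set

$$\underline f=\phi\left[e^*_{D_2}+(1-b\chi)\,e^*_{D_2+\epsilon}-\delta^\epsilon(1+b\chi)\,e^*_{D_2-\epsilon}\right].$$

By (5),

$$\frac{(\mathcal L_0^*+\mathcal L_V^*)\underline f}{\phi}=\left[\Lambda_+-\tfrac{2b}\tau+b\left(\tfrac2\tau-\Lambda_+\right)\chi\right]e^*_{D_2+\epsilon}+\delta^\epsilon\left[|\Lambda_-|-\tfrac{2b}\tau+b\left(\tfrac2\tau+|\Lambda_-|\right)\chi\right]e^*_{D_2-\epsilon}.$$

This is at least $c\,\omega(1+\chi)|\xi|^{D_2-6}$, where $\omega=|\xi|^\epsilon+(\delta/|\xi|)^\epsilon$.

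Consider the set $\Omega=\{\underline f>0,\ |\xi|<r_0\}$, with $r_0\le1$. On it, $\omega(1+\chi)\le K$. In particular $|\xi|\ge c\delta$, and $\Omega$ has compact closure away from $\xi=0$.

The operator $\mathcal L^*-\mathcal L_0^*-\mathcal L_V^*$ consists of terms of the types

$$\theta V\!\cdot\!\nabla_W,\quad \theta\nabla_V\nabla_W,\quad \theta^2\nabla_W^2,\quad O(|R|^2)\nabla_W(\nabla_V+\theta\nabla_W),\quad O(|R|^4)\nabla_W^2.$$

If $\delta\ge K_1|\theta|$ with $K_1$ large, their action on $\underline f$ is bounded on $\Omega$ by

$$K\left(|\xi|+|\theta|/|\xi|\right)(1+|V|)\,|\xi|^{D_2-6}\phi.$$

Moreover, $|\xi|+|\theta|/|\xi|\le K(r_0^{1-\epsilon}+K_1^{-1})\,\omega$ on $\Omega$. So $\mathcal L^*\underline f>0$ there, once $r_0$ is small and $K_1$ is large.

The ratio $\underline f/f_\theta$ cannot have a positive maximum $\lambda$ inside $\Omega$. At such a point $\underline f-\lambda f_\theta$ would have a local maximum equal to zero, forcing $\mathcal L^*\underline f\le0$.

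On the boundary $|\xi|=r_0$, $\underline f$ is bounded and is positive only for bounded $V$. There $f_\theta\ge c$ by part *c*. Hence $f_\theta\ge c\underline f$. Taking $\delta=K_1|\theta|$, or $\delta\to0$ when $\theta=0$, we obtain

$$f_\theta\ge c|\xi|^{D_2-6}\qquad\text{for }K_2|\theta|\le|\xi|\le r_0,\quad|V|\le1.\tag{15}$$

*e. Lower bound below the crossover*

By (14), the functions $|\theta|^{6-D_2}f_\theta(\theta\xi,V)$ are precompact in $C^\infty_{\rm loc}(\mathbb R^9)$ as $\theta\to0$. Every limit solves the stationary equation of the linearized pair, with $\tau=1$ and unit coefficient in front of $dV$. The limit is nonzero by (15), and so is everywhere positive by part *c*.

Thus, for small $\theta\neq0$, $f_\theta\ge c|\theta|^{D_2-6}$ on $|\xi|\le K_2|\theta|$, $|V|\le1$. The remaining region, where $|\xi|+|\theta|$ is bounded below, is covered by positivity and continuity. Integrating over $|V|\le1$ proves (10). ∎

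## VI. THE COLLISION KERNEL

The model of Ref. [5] divides the plane of particle radii into three regions, with a different expression for the kernel in each. For the present flows, one expression covers all three.

**Theorem 3.** *For every $S>0$,*

$$\kappa(r)=r^2\,\Gamma(r,\theta),\tag{16}$$

*where $\Gamma$ is continuous and strictly positive on $[0,1]\times\Theta$, including at $r=\theta=0$. Moreover,*

$$\Gamma(0,\theta)=\pi\int|W|\,\rho_\theta(0,W)\,dW.$$

*Proof.* By Theorem 2, the integrand of $\kappa/r^2$ in (2) is at most $K|W|^{D_2-5}$ for $|W|\le1$, and it decays rapidly for large $W$. These bounds are uniform in $r$ and $\theta$. The first is integrable in three dimensions because $D_2>2$, by Theorem 1.

Dominated convergence gives continuity, and (10) gives positivity. The formula at $r=0$ follows from $\int_{\mathbb S^2}(W\cdot\hat r)_-\,d\hat r=\pi|W|$. ∎

Hence $\gamma=2$ at every Stokes number, for equal and unequal particles, and

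$$Q=(a_1+a_2)^2\,\Gamma(a_1+a_2,\theta).$$

Theorem 1 is exactly what this requires. If $D_2$ were at most 2, a density of the form (10) would make $\Gamma$ diverge as $(r,\theta)\to(0,0)$.

The crossover length $r_\star\propto|\theta|$ does appear in the distribution of distances. Integrating (10) over $W$ gives, for $r\le1$,

$$\frac{p(r)}{r^2}\asymp\begin{cases}(r+|\theta|)^{D_2-3},&D_2<3,\\[2pt] \log\!\big(2+(r+|\theta|)^{-1}\big),&D_2=3,\\[2pt] 1,&D_2>3.\end{cases}\tag{17}$$

So $\mu=\min(D_2,3)-1$ for equal particles. When $D_2<3$, the mean approach speed $\kappa/p$ is of order $(r+|\theta|)^{3-D_2}$. The power-law gain from clustering is exactly cancelled by the slower approach of clustered pairs.

Equation (10) also identifies which pairs collide. For $r+|\theta|\le v\le1$, the fraction of collisions with $|W|\le v$ is of order $v^{D_2-2}$. Local shear and differential acceleration produce speeds of order $r+|\theta|$. Collisions at those speeds therefore form a vanishing fraction of the total for small particles of nearly equal size. This holds at every Stokes number, including that of strongest clustering.

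## VII. CONCLUDING REMARKS

For three-dimensional incompressible flows that are white in time, we have proved that $D_2>2$ at all Stokes numbers and obtained the joint law of separation and relative velocity up to constants. This fixes the exponent left undetermined in Ref. [5]. It also shows that the kernel, divided by the cross section, is continuous across equal particle sizes.

The results concern small $r$ at fixed $S$, and the constants are not uniform as $S\to0$. Caustics are exponentially rare in that limit [4]. We therefore expect fits over a finite range of $r$ to give effective exponents larger than 2, approaching the tracer value 3. We have not obtained closed forms for $D_2$ or $\Gamma$.

The profiles of Section IV are specific to three dimensions, and the inequality $D_2>1$ in two dimensions is not proved here. Nor do the theorems cover flows with a finite correlation time, such as those simulated in Ref. [5]. In that case the fluid velocity gradient becomes part of the state, and a test function would have to depend on it.
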